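\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vir}{vir}

\begin{document}

\title[$QH^{*}(\PP(w))$ and its mirror, from a single curve]{The small quantum cohomology of a weighted projective space and its mirror $D$-module, from a single rational curve}
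\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Douai and Mann which identifies the quantum differential system of a weighted projective space ($A$-model) with the one built from the Brieskorn lattice of a Laurent polynomial ($B$-model). On the $A$-side, a grading reduces the theorem to one Gromov--Witten invariant, and we show that this invariant counts a single map from $\PP^{1}$, given by Lagrange interpolation. Neither the $J$-function nor localization is used. On the $B$-side, we embed the Brieskorn lattice in a field of rational functions. A variant of the same count reproves the formula of Coates, Corti, Lee and Tseng for the small quantum product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One way to express mirror symmetry is as an isomorphism between two bundles with connection, the first defined by counting curves and the second by a regular function. We are concerned here with the weighted projective space $\PP(w)=\PP(w_{0},\ldots ,w_{n})$, where $n\geq 1$ and $w_{0}=1$ (the $A$-model), and with the function
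$$F(u_{1},\ldots ,u_{n},x)=u_{1}+\cdots +u_{n}+\frac{x}{u_{1}^{w_{1}}\cdots u_{n}^{w_{n}}}$$
(the $B$-model). Each of them produces a {\em quantum differential system} on $\PP^{1}\times\CC^{*}$. Douai and Mann \cite[Theorem 5.1.1]{DM} proved that the two systems are isomorphic, the quantum powers $P^{\bullet k}$ of $P=c_{1}(\cO(1))$ being sent to explicit monomial forms $\omega_{k}$. Our aim is to give an elementary proof of their theorem.

The proof in \cite{DM} rests on two earlier results. On the $B$-side, it uses the basis of the Brieskorn lattice found by Douai and Sabbah \cite{DS}. On the $A$-side, where the main difficulty lies, it uses the matrix of quantum multiplication by $P$. This matrix was conjectured by Mann (see \cite{Ma}), and Coates, Corti, Lee and Tseng \cite{CCLT} extracted it from the small $J$-function, which they computed by localization on a space of stable maps to $\PP(w)\times\PP(1,r)$. Guest and Sakai \cite{GS} simplified the extraction, but still need the $J$-function. The quantum ring can also be reached through the mirror theorem for toric stacks \cite{CCIT1,CCIT2}, the orbifold Seidel representation \cite{TW} or the quantum Kirwan map \cite{GoWo}; for toric manifolds, see also the proof by shift operators in \cite{Ir2}. Each of these routes requires a substantial theory on top of the definition of the quantum product. Direct computations are available for $\PP^{n}$ and for weighted projective lines \cite[\S 9]{AGV}.

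We use none of these results. Our only inputs are the foundational properties of orbifold Gromov--Witten invariants listed in section \ref{sec:axioms}. Put $\mu=w_{0}+\cdots +w_{n}$. We first notice that the global sections of the $A$-model form a graded ring which has dimension one in each degree. It follows that the whole $A$-model is determined by the relation
\begin{equation}\label{eq:batyrev}
(w_{0}P)^{\bullet w_{0}}\bullet\cdots\bullet (w_{n}P)^{\bullet w_{n}}=q .
\end{equation}
To prove it, we count the maps of degree one from a {\em fixed} pointed line which send $w_{j}$ of the points to the $j$-th coordinate hyperplane, for each $j$, and one more point to $(1:\cdots :1)$. Interpolation gives exactly one such map, and a count of zeros shows that no reducible stable map satisfies the conditions (Lemma \ref{lem:nobubble}). On the $B$-side, the relations defining the Brieskorn lattice are first order recurrences, which we solve in rational functions. The $\omega_{k}$ are then independent because their images have distinct degrees.

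Several ingredients are borrowed. Relations such as \eqref{eq:batyrev}, and their interpretation by maps from a fixed line, are due to Batyrev \cite{Ba} for toric manifolds. His count ignores reducible curves, and it does not always give the Gromov--Witten invariant \cite{Sp}. Fixed-domain counts were used for Grassmannians by Bertram \cite{Be} and have been studied more recently in \cite{BP,CL}. Trading a tree of rational curves for a common zero of polynomials is an idea of Givental \cite{Gi}, adapted to $\PP(w)$ in \cite{CCLT}. The sections $\eta_{k}$ below appear in the introduction of \cite{CCLT}, and the forms $\omega_{k}$ with their recurrence come from \cite{DS,DM}. Our map to rational functions is an algebraic Mellin transform, in the spirit of \cite{LS}. What we add is the reduction to a single invariant, the proof that this invariant is enumerative for all weights, and the resulting short path to the theorem.

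Section \ref{sec:qds} recalls the definitions. The $A$-model is computed in section \ref{sec:A} and the $B$-model in section \ref{sec:B}. In section \ref{sec:mirror} we state and prove the main theorem and then, as a complement, we find the image of the standard basis of orbifold cohomology.

\section{Quantum differential systems}\label{sec:qds}

We follow \cite[\S 2]{DM}, for the base $\cM=\CC^{*}$. Let $(z,q)$ be the coordinates on $\PP^{1}\times\cM$.

\begin{definition}
A {\em quantum differential system of weight $n$} is a tuple $(\cM,H,\nabla,S,n)$ made of
\begin{itemize}
\item a trivial bundle $H$ on $\PP^{1}\times\cM$,
\item a flat meromorphic connection $\nabla$ such that, in a basis of global sections, the matrices of $\nabla_{z\partial_{z}}$ and $\nabla_{q\partial_{q}}$ have the form $z^{-1}A(q)+B(q)$, with $A$ and $B$ holomorphic,
\item a nondegenerate $\nabla$-flat pairing $S$ with values in $z^{n}\cO_{\PP^{1}\times\cM}$, which is linear in the first argument and linear up to $z\mapsto -z$ in the second.
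\end{itemize}
An {\em isomorphism} of two such systems is an isomorphism of the bundles, over an identification of the bases, which respects the connections and the pairings.
\end{definition}

\section{$A$-model}\label{sec:A}

We put $\cX=\PP(w)$ and $m=w_{0}\cdots w_{n}$. For $a\in\ZZ^{n+1}$ we write $|a|=\sum_{j}a_{j}$ and $w^{a}=\prod_{j}w_{j}^{a_{j}}$. The standard basis of $\ZZ^{n+1}$ is $\varepsilon_{0},\ldots ,\varepsilon_{n}$, and $\{\cdot\}$ is the fractional part.

\subsection{Combinatorics}\label{sec:comb}

List the pairs $(\ell/w_{j},j)$, where $\ell\in\ZZ$ and $0\leq j\leq n$, in increasing lexicographic order, and call them $(c_{k},i(k))$, $k\in\ZZ$, with $(c_{0},i(0))=(0,0)$. Define $a(k)\in\ZZ^{n+1}$ by letting $a(k)_{j}$ be the least $\ell$ such that $(\ell/w_{j},j)\geq (c_{k},i(k))$. Then $a(0)=0$ and
\begin{equation}\label{eq:stair}
a(k+1)=a(k)+\varepsilon_{i(k)},\qquad a(k)_{i(k)}=w_{i(k)}c_{k},\qquad |a(k)|=k .
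\end{equation}
These are the sequences of \cite{DS} and \cite[\S 3.3]{DM}, extended to all $k\in\ZZ$. We have $c_{k}=0$ exactly for $0\leq k\leq n$, and the family of the $\ell/w_{j}$ is stable under translation by $1$ and under change of sign. Hence
\begin{equation}\label{eq:period}
c_{k+\mu}=c_{k}+1,\qquad a(k+\mu)=a(k)+w,\qquad c_{n-k}=-c_{k}.
\end{equation}

Let $\Lambda$ be the set of values of the $c_{k}$ and, for $f\in\Lambda$, let $J_{f}=\{j\mid w_{j}f\in\ZZ\}$. The first index $k$ with $c_{k}=f$ satisfies $a(k)_{j}=\lceil w_{j}f\rceil$ for all $j$. The indices with $c_{k}=f$ are therefore
\begin{equation}\label{eq:r}
k=\sum_{j=0}^{n}\lceil w_{j}f\rceil +r(k),\qquad 0\leq r(k)<\# J_{f},
\end{equation}
and this defines $r(k)$.

\subsection{Orbifold cohomology and the small quantum product}\label{sec:axioms}

A map $\varphi:C\to\cX$ is a line bundle $L=\varphi^{*}\cO(1)$ together with sections $y_{j}$ of $L^{w_{j}}$ without common zero. The hyperplane $D_{j}=\{y_{j}=0\}$ has class $w_{j}P$, the tangent bundle $T\cX$ is the quotient of $\bigoplus_{j}\cO(w_{j})$ by $\cO$, and $\int_{\cX}P^{n}=1/m$.

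The components of the inertia stack are the spaces $\cX_{f}=\PP((w_{j})_{j\in J_{f}})$, for $f\in\Lambda$ modulo $\ZZ$. As in \cite{CCLT,DM}, they are labelled so that $\cO(1)$ has age $\{-f\}$ along $\cX_{f}$. If $\one_{f}$ is the unit of $H^{*}(\cX_{f})$, the classes $\one_{f}P^{r}$, $0\leq r<\# J_{f}$, form a basis of $H^{*}_{\orb}(\cX,\CC)$. We grade this space by half the orbifold degree:
\begin{equation}\label{eq:deg}
\deg \one_{f}P^{r}=r+\sum_{j}\{-w_{j}f\}=r+\sum_{j}\lceil w_{j}f\rceil-\mu f .
\end{equation}
The orbifold Poincar\'e pairing $\langle\cdot ,\cdot\rangle$ pairs $H^{*}(\cX_{f})$ with $H^{*}(\cX_{-f})$ by integration over the stack $\cX_{f}$.

Let $\cK_{N,d}$ be the stack of twisted stable maps to $\cX$ of genus $0$, with $N\geq 3$ markings and $\deg L=d$ (the marked gerbes are not trivialized). Let $\st:\cK_{N,d}\to\overline{M}_{0,N}$ be the stabilization of the coarse domain. At the point $tP$ of $H^{2}(\cX,\CC)$ we write $q^{d}=e^{td}$, and we put
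$$\Omega_{N}(\alpha_{1},\ldots ,\alpha_{N})=\sum_{d\geq 0}q^{d}\int_{[\cK_{N,d}]^{\vir}}\st^{*}[\mathrm{point}]\cup\prod_{i=1}^{N}\ev_{i}^{*}\alpha_{i}.$$
The small quantum product is given by $\langle\alpha_{1}\bullet\alpha_{2},\alpha_{3}\rangle=\Omega_{3}(\alpha_{1},\alpha_{2},\alpha_{3})$. We will use four general facts from \cite{AGV,CR}, none of which is special to $\PP(w)$.

\begin{itemize}
\item[(G1)] The product $\bullet$ is commutative and associative, with unit $\one_{0}$. It is homogeneous if $\deg q=\mu$ (here $c_{1}(T\cX)=\mu P$). The term of order $q^{0}$ in $P\bullet\alpha$ is the usual cup product with $P$ on each $\cX_{f}$.
\item[(G2)] (Splitting axiom, \cite[\S 5]{AGV}, \cite[\S 3.4]{CR}.) For $N\geq 4$, taking the point of $\overline{M}_{0,N}$ on the divisor which separates the first two markings from the others gives $\Omega_{N}(\alpha_{1},\ldots ,\alpha_{N})=\Omega_{N-1}(\alpha_{1}\bullet\alpha_{2},\alpha_{3},\ldots ,\alpha_{N})$. By induction,
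$$\Omega_{N}(\alpha_{1},\ldots ,\alpha_{N})=\langle\alpha_{1}\bullet\cdots\bullet\alpha_{N-1},\alpha_{N}\rangle .$$
\item[(G3)] (\cite[\S 4.5]{AGV}.) The open substack of $\cK_{N,d}$ where $H^{1}(C,\varphi^{*}T\cX)=0$ is smooth, and the virtual class restricts to its fundamental class.
\item[(G4)] (Riemann--Roch, \cite[\S 7.2]{AGV}.) The degree of a line bundle on a twisted curve is congruent modulo $\ZZ$ to the sum of its ages at the markings.
\end{itemize}

\subsection{The small $A$-model quantum differential system}

We recall its definition from \cite[\S\S 3.2, 3.4]{DM}. The trivial bundle with fiber $H^{*}_{\orb}(\cX,\CC)$ on $\PP^{1}\times H^{2}(\cX,\CC)$ carries the flat connection and the flat pairing
\begin{equation}\label{eq:defA}
\nabla^{A}_{q\partial_{q}}=q\partial_{q}-\frac{1}{z}P\bullet{},\qquad
\nabla^{A}_{z\partial_{z}}=z\partial_{z}+\frac{\mu}{z}P\bullet{}+R_{\infty},\qquad
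S^{A}=z^{n}\langle\cdot ,\cdot\rangle ,
\end{equation}
where $R_{\infty}$ multiplies $\one_{f}P^{r}$ by its degree \eqref{eq:deg}. The generator $\cO(1)$ of the Picard group acts by $t\mapsto t-2\pi\sqrt{-1}$ on the base and by $e^{-2\pi\sqrt{-1}f}$ on $H^{*}(\cX_{f})$. The quotient is the {\em small $A$-model quantum differential system}
$$(\cM_{A},H^{A},\nabla^{A},S^{A},n),$$
where $\cM_{A}=\CC^{*}$ has coordinate $q$.

The sections
$$\eta_{k}=q^{c_{k}}\one_{c_{k}}P^{r(k)},\qquad k\in\ZZ ,$$
are equivariant and satisfy $\eta_{k+\mu}=q\eta_{k}$. Thus $\eta_{0},\ldots ,\eta_{\mu-1}$ trivialize $H^{A}$, and the $\CC[q,q^{-1}]$-module of its algebraic global sections is $H_{A}=\bigoplus_{k\in\ZZ}\CC\eta_{k}$. By \eqref{eq:r} and \eqref{eq:deg}, we have $\deg\eta_{k}=k$.

\begin{lemma}\label{lem:grading}
For every $k$ we have $P\bullet\eta_{k}\in\CC\eta_{k+1}$. Hence there are constants $b_{k}$ such that $P^{\bullet k}=b_{k}\eta_{k}$ for $k\geq 0$. Moreover $b_{k+1}=b_{k}$ if $c_{k+1}=c_{k}$, and in particular $b_{0}=\cdots =b_{n}=1$.
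\end{lemma}

\begin{proof}
A term $q^{c_{k}+d}\one_{f}P^{r}$ of $P\bullet\eta_{k}$ comes from maps of degree $d$ with markings in $\cX_{0}$, $\cX_{c_{k}}$ and $\cX_{-f}$. By (G4), applied to $L$, we have $c_{k}+d\equiv f$ modulo $\ZZ$. This term is thus one of the $\eta_{i}$, and $i=k+1$ by homogeneity. If $c_{k+1}=c_{k}$ then $d=0$, so that $P\bullet\eta_{k}=\eta_{k+1}$ by (G1).
\end{proof}

\subsection{A single rational curve}\label{sec:curve}

We now compute $b_{\mu}$. Choose pairwise disjoint subsets $Z_{0},\ldots ,Z_{n}$ of $\CC^{*}$ with $\# Z_{j}=w_{j}$. The line $\PP^{1}$, marked at $0$ and at the points of the $Z_{j}$, defines a point $\sigma$ of $M_{0,\mu+1}$. We label the markings by these $\mu+1$ points of $\PP^{1}$. Let $p=(1:\cdots :1)\in\cX$; this point has no automorphisms, so $\langle\one_{0},[p]\rangle=1$.

In the part of $\cK_{\mu+1,1}$ where all the markings are untwisted, let $Y$ be the closed substack defined by
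\begin{equation}\label{eq:conditions}
\st=\sigma,\qquad \ev_{0}=p,\qquad \ev_{s}\in D_{j}\quad (0\leq j\leq n,\ s\in Z_{j}).
\end{equation}

\begin{lemma}\label{lem:nobubble}
Every map $\varphi:C\to\cX$ in $Y$ has an irreducible domain.
\end{lemma}

\begin{proof}
Since $\st(\varphi)=\sigma$, the curve $C$ consists of a component $C_{0}$, whose coarse space is our line $\PP^{1}$, and of trees $T_{s}$ attached to it at the points $s$ of a finite set $B\subset\PP^{1}$. The marking labelled $s$ lies on $T_{s}$ if $s\in B$, and is the point $s$ of $C_{0}$ otherwise. A tree carries at most one marking, so $\delta_{s}:=\deg L|_{T_{s}}>0$ by stability. Put $\delta_{s}=0$ for $s\notin B$. We must show that $B$ is empty.

Let $j$ be an index such that $y_{j}$ is not identically zero on $C_{0}$. Let $\ord_{s}(y_{j})\in\QQ_{\geq 0}$ be the order of $y_{j}|_{C_{0}}$ at $s$, that is, its order in a local chart divided by the order of the stabilizer. The numbers
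$$\nu_{j}(s)=\ord_{s}(y_{j})+w_{j}\delta_{s}\geq 0,\qquad s\in\PP^{1},$$
have the following properties.
\begin{itemize}
\item[(a)] {\em Their sum is $\deg L^{w_{j}}=w_{j}$.} Indeed, the orders add up to $\deg L^{w_{j}}|_{C_{0}}$.
\item[(b)] {\em They are integers.} If $s\notin B$, then $s$ is an ordinary point of $C_{0}$ and this is clear. If $s\in B$, then $\ord_{s}(y_{j})$ is congruent modulo $\ZZ$ to the age of $L^{w_{j}}|_{C_{0}}$ at the node. As $T_{s}$ carries no twisted marking of $C$, (G4) shows that $w_{j}\delta_{s}$ is congruent to the age of $L^{w_{j}}|_{T_{s}}$ at the same node. The node is balanced, so the sum of these two ages is an integer.
\item[(c)] {\em They are positive on $B\cup Z_{j}$.} Indeed, $\delta_{s}>0$ on $B$, and $y_{j}$ vanishes at the points of $Z_{j}\smallsetminus B$.
\end{itemize}
Since $Z_{j}$ already has $w_{j}$ elements, these properties force $B\subset Z_{j}$.

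There is at least one such index $j$, because the $y_{j}$ have no common zero. Hence $0\notin B$, and $C_{0}$ passes through $p$. But then no $y_{j}$ is identically zero on $C_{0}$, and therefore $B\subset Z_{0}\cap Z_{1}=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:batyrev}
We have $P^{\bullet\mu}=q\,w^{-w}\one_{0}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nobubble}, $Y$ lies in the open substack of maps with domain $\PP^{1}$. This substack is $M_{0,\mu+1}\times [W/\CC^{*}]$, where $W$ is the set of tuples $(y_{j})\in\bigoplus_{j}H^{0}(\PP^{1},\cO(w_{j}))$ without common zero. For these maps $\varphi^{*}T\cX$ is a quotient of $\bigoplus_{j}\cO(w_{j})$, so its $H^{1}$ vanishes and (G3) applies.

The condition $\st=\sigma$ fixes the first factor. The second factor has dimension $n+\mu$, which is the codimension of the other conditions in \eqref{eq:conditions}. View $y_{j}$ as a polynomial of degree at most $w_{j}$ in the coordinate $\zeta$ of $\PP^{1}$, and use $\CC^{*}$ to normalize $y_{0}(0)=1$. These conditions become the linear equations
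$$y_{j}(0)=1,\qquad y_{j}(s)=0\quad (s\in Z_{j}).$$
Their only solution is
$$y_{j}(\zeta)=\prod_{s\in Z_{j}}(1-\zeta/s),$$
and it belongs to $W$ because $Z_{0}\cap Z_{1}=\emptyset$. So $Y$ is one reduced point without automorphisms, cut out transversally. Consequently the coefficient of $q$ in $\Omega_{\mu+1}$, evaluated on $w_{j}$ copies of $[D_{j}]=w_{j}P$ for each $j$ and on $[p]$, is equal to $1$. By (G2) and Lemma \ref{lem:grading}, this value of $\Omega_{\mu+1}$ is
$$\langle w^{w}P^{\bullet\mu},[p]\rangle=w^{w}b_{\mu}\langle q\one_{0},[p]\rangle=w^{w}b_{\mu}\,q .$$
Hence $b_{\mu}=w^{-w}$.
\end{proof}

\begin{corollary}\label{cor:A}
The sections $P^{\bullet k}$, $0\leq k<\mu$, form a basis of $H_{A}$ over $\CC[q,q^{-1}]$. For $0\leq k,l<\mu$, we have
$$\nabla^{A}_{q\partial_{q}}P^{\bullet k}=c_{k}P^{\bullet k}-\frac{1}{z}P^{\bullet (k+1)},\qquad
\nabla^{A}_{z\partial_{z}}P^{\bullet k}=(k-\mu c_{k})P^{\bullet k}+\frac{\mu}{z}P^{\bullet (k+1)}$$
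and
$$S^{A}(P^{\bullet k},P^{\bullet l})=
\begin{cases}
z^{n}m^{-1} & \text{if } k+l=n,\\
z^{n}m^{-1}q\,w^{-w} & \text{if } k+l=n+\mu,\\
0 & \text{otherwise.}
\end{cases}$$
\end{corollary}

\begin{proof}
Since $P^{\bullet\mu}\neq 0$, none of $b_{0},\ldots ,b_{\mu-1}$ is zero, and we get a basis. The formulas for $\nabla^{A}$ follow from \eqref{eq:defA}, because $q\partial_{q}\eta_{k}=c_{k}\eta_{k}$ and $R_{\infty}\eta_{k}=(k-\mu c_{k})\eta_{k}$. By the symmetry of $\Omega_{3}$, we have $\langle P^{\bullet k},P^{\bullet l}\rangle=\langle P^{\bullet (k+l)},\one_{0}\rangle$. For $0\leq i<\mu$, the number $\langle P^{\bullet i},\one_{0}\rangle=b_{i}\langle\eta_{i},\one_{0}\rangle$ is $\int_{\cX}P^{n}=1/m$ if $i=n$, and $0$ otherwise. Proposition \ref{prop:batyrev} reduces the case $k+l\geq\mu$ to this one.
\end{proof}

\begin{example}\label{ex:A}
For $\PP(1,2,2)$ we have $\mu=5$, and $\eta_{0},\ldots ,\eta_{5}$ are
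$$\one_{0},\quad P,\quad P^{2},\quad q^{1/2}\one_{1/2},\quad q^{1/2}\one_{1/2}P,\quad q\one_{0}.$$
The curve is given by one linear and two quadratic polynomials with prescribed roots, and it yields $P^{\bullet 5}=q/16$.
\end{example}

\section{$B$-model}\label{sec:B}

\subsection{The Brieskorn lattice}

Let $U=(\CC^{*})^{n}$, with coordinates $u_{1},\ldots ,u_{n}$, and $\cM_{B}=\CC^{*}$, with coordinate $x$. The Brieskorn lattice of $F$ is
$$G_{0}=\frac{\Omega^{n}(U)[x,x^{-1},\theta]}{(\theta d_{u}-d_{u}F\wedge)\,\Omega^{n-1}(U)[x,x^{-1},\theta]}.$$
The Gauss--Manin connection on $G_{0}[\theta^{-1}]$ is given, on a form $\beta$ which does not depend on $\theta$, by
$$\nabla^{B}_{x\partial_{x}}\beta=x\partial_{x}\beta-\theta^{-1}(x\partial_{x}F)\beta,\qquad \nabla^{B}_{\theta\partial_{\theta}}\beta=\theta^{-1}F\beta .$$
The operator $T=(x\partial_{x}F)-\theta x\partial_{x}$ commutes with $\theta d_{u}-d_{u}F\wedge$. It thus acts $\CC[\theta]$-linearly on $G_{0}$, and it induces $-\theta\nabla^{B}_{x\partial_{x}}$.

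Put $u_{0}=x/(u_{1}^{w_{1}}\cdots u_{n}^{w_{n}})$; this function is written $xu_{0}$ in \cite{DM}. Then $F=u_{0}+\cdots +u_{n}$ and $x=u^{w}$, and the monomials $u^{a}$, $a\in\ZZ^{n+1}$, form a basis of the regular functions on $U\times\cM_{B}$. Let $[a]\in G_{0}$ be the class of
$$\frac{u^{a}}{w^{a}}\,\frac{du_{1}}{u_{1}}\wedge\cdots\wedge\frac{du_{n}}{u_{n}} .$$
For $j\geq 1$ and $x$ fixed, we have $u_{j}\partial_{u_{j}}u^{a}=(a_{j}-w_{j}a_{0})u^{a}$ and $u_{j}\partial_{u_{j}}F=u_{j}-w_{j}u_{0}$. Applying $\theta d_{u}-d_{u}F\wedge$ to the monomial $(n-1)$-forms, we find that $G_{0}$ is the $\CC[\theta]$-module with generators $[a]$ and relations
\begin{equation}\label{eq:relations}
[a+\varepsilon_{j}]-\theta\frac{a_{j}}{w_{j}}[a]=[a+\varepsilon_{0}]-\theta\frac{a_{0}}{w_{0}}[a],\qquad 1\leq j\leq n .
\end{equation}
The right hand side is $T[a]$, since $x\partial_{x}F=u_{0}$ and $x\partial_{x}u^{a}=a_{0}u^{a}$. Therefore
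\begin{equation}\label{eq:step}
[a+\varepsilon_{j}]=\Big(T+\theta\frac{a_{j}}{w_{j}}\Big)[a],\qquad 0\leq j\leq n .
\end{equation}

\subsection{A trivial bundle}

Put $\omega_{k}=[a(k)]$ for $k\in\ZZ$. For $0\leq k<\mu$, these are the classes of \cite[\S 4.3.1]{DM}. By \eqref{eq:stair}, \eqref{eq:period} and \eqref{eq:step},
\begin{equation}\label{eq:omega}
\omega_{k+1}=(T+\theta c_{k})\omega_{k},\qquad \omega_{k+\mu}=x\,w^{-w}\omega_{k}.
\end{equation}

\begin{proposition}\label{prop:B}
The module $G_{0}$ is free over $\CC[x,x^{-1},\theta]$, with basis $\omega_{0},\ldots ,\omega_{\mu-1}$, and
$$\nabla^{B}_{x\partial_{x}}\omega_{k}=c_{k}\omega_{k}-\frac{1}{\theta}\omega_{k+1},\qquad
\nabla^{B}_{\theta\partial_{\theta}}\omega_{k}=(k-\mu c_{k})\omega_{k}+\frac{\mu}{\theta}\omega_{k+1}.$$
\end{proposition}

\begin{proof}
The first formula is a restatement of \eqref{eq:omega}. By \eqref{eq:step},
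$$\theta\nabla^{B}_{\theta\partial_{\theta}}[a]=\sum_{j}w_{j}[a+\varepsilon_{j}]=(\mu T+\theta |a|)[a],$$
and this gives the second one. In view of \eqref{eq:omega}, it remains to see that $(\omega_{k})_{k\in\ZZ}$ is a basis of $G_{0}$ over $\CC[\theta]$.

{\em The $\omega_{k}$ generate.} Their $\CC[\theta]$-span is stable under $T$. Given $a$, choose $k$ so negative that $a(k)_{j}\leq a_{j}$ for all $j$. Then $[a]\in\CC[\theta,T]\,\omega_{k}$ by \eqref{eq:step}.

{\em The $\omega_{k}$ are independent.} Let $\xi$ be an indeterminate. Define nonzero rational functions $\lambda_{j}(\ell)\in\CC(\theta,\xi)$, for $\ell\in\ZZ$, by
$$\lambda_{j}(0)=1,\qquad \lambda_{j}(\ell+1)=\Big(\xi+\theta\frac{\ell}{w_{j}}\Big)\lambda_{j}(\ell),$$
and put $\lambda(a)=\prod_{j}\lambda_{j}(a_{j})$. If we replace each generator $[a]$ by $\lambda(a)$, both sides of \eqref{eq:relations} become $\xi\lambda(a)$. So we get a $\CC[\theta]$-linear map
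$$\lambda:G_{0}\longrightarrow\CC(\theta,\xi),\qquad [a]\longmapsto\lambda(a).$$
The image of $\omega_{k}$ has degree $|a(k)|=k$ in $\xi$, and rational functions of distinct degrees in $\xi$ are linearly independent over $\CC(\theta)$.
\end{proof}

The basis $\omega_{0},\ldots ,\omega_{\mu-1}$ thus extends $G_{0}$ to a trivial bundle $H^{B}$ on $\PP^{1}\times\cM_{B}$, on which $\nabla^{B}$ has the poles required in section \ref{sec:qds}. We denote by $H_{B}=\bigoplus_{0\leq k<\mu}\CC[x,x^{-1}]\,\omega_{k}$ its module of global sections.

\begin{example}
For $\PP(1,2,2)$, the vectors $a(1),\ldots ,a(4)$ are $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ and $(1,2,1)$. The map $\lambda$ sends $\omega_{0},\ldots ,\omega_{4}$ to $1$, $\xi$, $\xi^{2}$, $\xi^{3}$ and $\xi^{3}(\xi+\theta/2)$.
\end{example}

\subsection{The pairing}

As in \cite[\S 4.3.3]{DM}, the pairing $S^{B}$ is defined, for $0\leq k,l<\mu$, by
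\begin{equation}\label{eq:SB}
S^{B}(\omega_{k},\omega_{l})=
\begin{cases}
\theta^{n}m^{-1} & \text{if } k+l=n,\\
\theta^{n}m^{-1}x\,w^{-w} & \text{if } k+l=n+\mu,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:flat}
The pairing $S^{B}$ is nondegenerate and $\nabla^{B}$-flat.
\end{lemma}

\begin{proof}
Its matrix has exactly one nonzero entry in each row and each column, and this entry is $\theta^{n}$ times a unit of $\CC[x,x^{-1}]$. For arbitrary $k,l\in\ZZ$, \eqref{eq:omega} shows that $S^{B}(\omega_{k},\omega_{l})$ is $\theta^{n}m^{-1}(xw^{-w})^{e}$ if $k+l=n+e\mu$ with $e\in\ZZ$, and $0$ otherwise. As it depends only on $k+l$, the terms in $1/\theta$ of the connection cancel in $S^{B}(\nabla^{B}\omega_{k},\omega_{l})+S^{B}(\omega_{k},\nabla^{B}\omega_{l})$. Flatness then amounts to the equalities $c_{k}+c_{l}=e$ and $(k-\mu c_{k})+(l-\mu c_{l})=n$ for $k+l=n+e\mu$, which follow from \eqref{eq:period}.
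\end{proof}

Hence $(\cM_{B},H^{B},\nabla^{B},S^{B},n)$ is a quantum differential system. It is the {\em small $B$-model quantum differential system} of \cite{DM}.

\begin{remark}
Although we will not need it, the map $\lambda$ also shows that \eqref{eq:SB} is, up to a constant, the only flat pairing on $G_{0}$ with values in $\theta^{n}\CC[x,x^{-1},\theta]$. Any such pairing is $S^{B}(A\,\cdot ,\cdot)$ for a $\CC[x,x^{-1},\theta]$-linear endomorphism $A$ commuting with $\nabla^{B}$. Now $\lambda$ identifies $G_{0}$ with a $\CC[\theta,\xi]$-submodule of $\CC(\theta,\xi)$, where $T$ acts as $\xi$. So $A$ is the multiplication by some $\rho\in\CC(\theta,\xi)$. The variable $x$ acts by $h(\theta,\xi)\mapsto w^{w}\lambda(w)\,h(\theta,\xi+\theta)$, hence $\rho$ is invariant under $\xi\mapsto\xi+\theta$ and belongs to $\CC(\theta)$. It is constant because $A$ commutes with $\nabla^{B}_{\theta\partial_{\theta}}$. $\blacklozenge$
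\end{remark}

\section{The mirror theorem for $\PP(w)$}\label{sec:mirror}

\subsection{Correspondence}

\begin{theorem}[Douai--Mann]\label{thm:main}
Identify $\PP^{1}\times\cM_{A}$ with $\PP^{1}\times\cM_{B}$ by $(z,q)=(\theta,x)$. The formula
$$\gamma(P^{\bullet k})=\omega_{k},\qquad 0\leq k<\mu,$$
defines an isomorphism $\gamma:H_{A}\to H_{B}$, and it induces an isomorphism of quantum differential systems
$$(\cM_{A},H^{A},\nabla^{A},S^{A},n)\ \xrightarrow{\ \sim\ }\ (\cM_{B},H^{B},\nabla^{B},S^{B},n).$$
\end{theorem}

\begin{remark}
As explained in \cite[\S 5.1]{DM}, an isomorphism over $\CC\times\cM$ also follows from \cite[Proposition 4.8]{Ir1}, once the $J$-function is known. The theorem includes the extensions across $z=\infty$. $\blacklozenge$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:A} and Proposition \ref{prop:B}, $\gamma$ sends a basis of global sections to a basis of global sections. By Proposition \ref{prop:batyrev} and \eqref{eq:omega}, it also sends $P^{\bullet\mu}$ to $\omega_{\mu}$. The formulas of Corollary \ref{cor:A} for $\nabla^{A}$ and $S^{A}$ are then carried to those of Proposition \ref{prop:B} and \eqref{eq:SB}.
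\end{proof}

\begin{remark}
We have kept the assumption $w_{0}=1$ of \cite{DM}, but two changes suffice to remove it. On the $A$-side, the point $p$ and the unique point of $Y$ both have an automorphism group of order $g=\gcd(w_{0},\ldots ,w_{n})$, and the two factors $1/g$ cancel in the proof of Proposition \ref{prop:batyrev}. On the $B$-side, one takes $F=\sum_{j}u_{j}$ on $(\CC^{*})^{n+1}$ and forms relative to the map $x=u^{w}$. Each vector field $w_{j}^{-1}u_{j}\partial_{u_{j}}$ lifts $x\partial_{x}$, and their differences span the vertical fields, so that \eqref{eq:relations} and \eqref{eq:step} hold as written. $\blacklozenge$
\end{remark}

\subsection{Complement: the mirror partner of the standard basis}

The proof of the theorem did not require the values of the $b_{k}$ for $n<k<\mu$. One more marking on the curve gives them, and with them the matrix of $P\bullet$ computed in \cite[Theorem 1.1]{CCLT}.

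\begin{proposition}
For all $k\geq 0$ we have $b_{k}=\prod_{j}w_{j}^{-\lceil w_{j}c_{k}\rceil}$. Consequently, on the universal cover of $\cM$,
$$\gamma(\one_{c_{k}}P^{r(k)})=x^{-c_{k}}\prod_{j}w_{j}^{\lceil w_{j}c_{k}\rceil}\;\omega_{k}.$$
\end{proposition}

\begin{proof}
Put $f=c_{k}$ and $v_{j}=\lfloor w_{j}f\rfloor$. By Lemma \ref{lem:grading}, we may assume that $f>0$ and that $k$ is the last index with $c_{k}=f$. Then $r(k)=\# J_{f}-1$ and $k=n+|v|$ by \eqref{eq:r}. Since $[p]=mP^{\bullet n}$ and $\langle\eta_{k},\one_{-f}\rangle=q^{f}\prod_{j\in J_{f}}w_{j}^{-1}$, we have
$$\big\langle [p]\bullet [D_{0}]^{\bullet v_{0}}\bullet\cdots\bullet [D_{n}]^{\bullet v_{n}},\one_{-f}\big\rangle
=m\,w^{v}b_{k}\langle\eta_{k},\one_{-f}\rangle=b_{k}\,q^{f}\prod_{j}w_{j}^{\lceil w_{j}f\rceil}.$$
By (G2), it is enough to show that the corresponding invariant of degree $f$ is $1$. Define $Y$ by \eqref{eq:conditions}, now with maps of degree $f$, sets $Z_{j}$ of cardinality $v_{j}$, and an additional marking $\infty$, which is only required to lie in the sector $\cX_{-f}$. There are at least three markings, because $v_{j}\geq 1$ for $j\in J_{f}$.

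In the proof of Lemma \ref{lem:nobubble}, the sum in (a) becomes $w_{j}f<v_{j}+1$, property (b) holds for $s\neq\infty$, and (c) is unchanged. So $B\subset Z_{j}\cup\{\infty\}$ and $\nu_{j}(\infty)\leq w_{j}f-v_{j}$, whenever $y_{j}$ is not identically zero on $C_{0}$. As before we get $0\notin B$, so this applies to all $j$, and $B\subset\{\infty\}$. Taking $j\in J_{f}$ gives $\nu_{j}(\infty)=0$, hence $B=\emptyset$.

The domain is thus $\PP^{1}$ with at most one stacky point, at $\infty$, whose order is the denominator of $f$ by representability. This curve has a unique line bundle $L$ of degree $f$, and $L$ has age $\{f\}$ at $\infty$, as required by the sector $\cX_{-f}$. The direct image of $L^{w_{j}}$ on $\PP^{1}$ is $\cO(v_{j})$. Therefore $H^{1}(L^{w_{j}})=0$, and the $y_{j}$ are polynomials of degree at most $v_{j}$. The proof of Proposition \ref{prop:batyrev} now applies with $n+|v|$ in place of $n+\mu$. The unique solution $y_{j}=\prod_{s\in Z_{j}}(1-\zeta/s)$ has no common zero in $\CC$, and none at $\infty$ because $y_{j}$ has degree exactly $w_{j}f$ for $j\in J_{f}$. So $Y$ is again one transverse point without automorphisms, and the invariant is $1$.

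The last assertion follows from $P^{\bullet k}=b_{k}q^{c_{k}}\one_{c_{k}}P^{r(k)}$.
\end{proof}

\begin{example}
For $\PP(1,2,2)$ and $f=1/2$, the curve is $\zeta\mapsto (1:1-\zeta/s_{1}:1-\zeta/s_{2})$, with a point of order two at infinity. It gives $P^{\bullet 3}=\frac{1}{4}q^{1/2}\one_{1/2}$, so the mirror partner of $\one_{1/2}$ is $4x^{-1/2}\omega_{3}$.
\end{example}

\end{document}
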